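\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}

\title[A short proof of tightness for cooling Gaussian models]{A short proof of tightness for the maxima of cooling branching Brownian motion and related Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie determined, up to an error with exponential tails, the maximum of a family of Gaussian fields interpolating between log and log--log correlations, and that of the associated cooling branching Brownian motion. We give a short, self-contained proof of both theorems. Adding a small linear function to the Airy function gives a supersolution for the motion of one particle, and subtracting it gives a subsolution. These yield the two tails on any tree with the right growth, and Slepian's inequality transfers the bounds to the fields. No spectral expansion or heat kernel estimate is needed. The argument also shows that the recentered maximum of the cooling branching Brownian motion converges in $L^1$.
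\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The maximum of branching Brownian motion (BBM) at time $T$ lags behind its linear term by a multiple of $\log T$ \cite{Bra}. Fang and Zeitouni \cite{FZ} showed that the lag has order $T^{1/3}$ when the variance is a decreasing function of $t/T$. Its coefficient involves the largest zero of the Airy function; see Nolen, Roquejoffre and Ryzhik \cite{NRR} for the Fisher--KPP equation, Mallein \cite{Mal} for branching random walks, and Maillard and Zeitouni \cite{MZ}, who located the maximum up to $O(1)$.

Motivated by the critical two-dimensional stochastic heat flow, Xie \cite{Xie} introduced \emph{cooling} models, whose variance decays as a power of time, and proved tightness of their recentered maxima. That proof extends the eigenfunction expansion of \cite{MZ} to obtain two-sided bounds on the fundamental solution of a time-dependent Airy equation. The lower tail for BBM then invokes the main theorem of \cite{MZ}. The fields require several auxiliary processes, following Acosta \cite{Aco}, and a separate second moment computation in three time regimes.

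Here we prove the same theorems from one differential inequality. The outside inputs are basic stochastic calculus, Slepian's inequality, and textbook properties of the Airy function and of the Yule process.

\subsection{Main results}
Fix $\alpha\in(0,1/2]$ and an integer $d\ge1$. Let $-a=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, put $\gamma:=\sqrt{2d}$, and define
\begin{equation}\label{eq:A}
\begin{gathered}
\sigma(t):=\sqrt2\,(1+2t)^{-\alpha},\qquad
\eta(t):=a\,2^{-1/3}\gamma^{2/3}|\sigma'(t)|^{2/3}\sigma(t)^{1/3},\\
A(t):=\int_0^t\Bigl(\gamma\sigma(s)-\frac{\eta(s)}{\gamma}\Bigr)\dd s .
\end{gathered}
\end{equation}
This is the centering $A_\alpha$ of \cite{Xie}. Its leading order is $t^{1-\alpha}$. The contribution of $\eta$ has order $t^{1/3-\alpha}$, $\log t$ or $1$, according as $\alpha<1/3$, $\alpha=1/3$ or $\alpha>1/3$.

\subsubsection{Gaussian fields}
For $\varepsilon\in(0,1)$, let $X_\varepsilon$ be the continuous centered Gaussian field on $\mathbb R^d$ with
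\begin{equation}\label{eq:cov}
\Cov\bigl(X_\varepsilon(x),X_\varepsilon(y)\bigr)=\int_0^{\varepsilon^{-2}}e^{-t|x-y|^2}I'(t)\dd t,
\qquad I(t):=\int_0^{\log(1+t)}(1+s)^{-2\alpha}\dd s,
\end{equation}
where $|\cdot|$ is the Euclidean norm. The following is the main theorem of \cite{Xie}, where it is stated for $d\ge2$ and for large $T$ and $\lambda$.

\begin{theorem}\label{thm:field}
There are $C,c>0$ such that, for all $\varepsilon\in(0,1)$ and $\lambda\ge0$, with $T:=\log(1/\varepsilon)$,
\[
\PP\Bigl(\bigl|\max_{x\in[0,1]^d}X_\varepsilon(x)-A(T)\bigr|\ge\lambda\Bigr)\le Ce^{-c\lambda}.
\]
\end{theorem}

\subsubsection{Cooling branching Brownian motion}
The cooling BBM starts with one particle at the origin. Particles split in two at rate $1$ and move independently, with instantaneous variance $\sigma(t)^2$ at time $t$. Write $\cN_t$ for the population at time $t$ and $M_t$ for its rightmost position. The next theorem is also due to Xie.

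\begin{theorem}\label{thm:bbm}
Take $d=1$ in \eqref{eq:A}. There are $C,c>0$ such that, for all $T,\lambda\ge0$,
\[
\PP\bigl(|M_T-A(T)|\ge\lambda\bigr)\le Ce^{-c\lambda}.
\]
\end{theorem}

\subsection{Main ideas for the proofs}

\subsubsection{Polynomial losses are harmless}
As in \cite{MZ,Xie}, we follow the distance from a particle to a barrier close to $A$. Take $0<\beta<\alpha$ and change the slope of the barrier by $\pm\sigma(t)t^{\beta-1}$. The barrier moves by $O(1)$, while the relevant expectations change by a factor $\exp(\mp ct^\beta)$. Xie uses such a rectification for the upper tail. We use it for both tails, and so only need estimates that are correct up to a power of $t$.

\subsubsection{Explicit test functions}
At this precision the Airy equation need not be solved. Let $\varphi$ be a positive multiple of $\Ai(\cdot-a)$, and consider
\[
h_\pm(t,x)=\ell(t)\,\varphi\bigl(x/\ell(t)\bigr)\pm\delta(t)\,x .
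\]
For large $x$, the linear potential acting on the term $\pm\delta x$ absorbs the error caused by the variation of $\ell$. Thus $h_+$ gives a supermartingale, and the upper tail follows by optional stopping. The function $h_-$ is positive only on a bounded interval, which we shrink as $t$ approaches $T$. It gives a bounded martingale that vanishes unless the particle ends near $A(T)$, and the second moment is controlled by the supremum of this martingale.

Both steps have precedents. Sub- and supersolutions are a standard way to locate Fisher--KPP fronts \cite{HNRR,NRR}. Single-particle martingales for tubes of varying width were used by Harris and Roberts \cite{HR}, and Airy weights by Roberts and Schweinsberg \cite{RS}. The weighted second moment on a tree is the method of Lyons \cite{Lyo}.

\subsubsection{Gaussian comparison}
Like \cite{Aco,Xie}, we use Slepian's inequality, but we compare the field directly with trees. For the upper tail, averaging the dyadic tree over times later than $T$ accounts for all scales below $\varepsilon$. For the lower tail, we restrict the field to a Cantor set, whose gaps cost only a polynomial factor.

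\subsection{Discussion on the weak limit}
Proposition~\ref{prop:upper} gives the upper tail with an arbitrary exponential rate. This is the estimate from which Xie deduces that no subsequential limit of $M_T-A(T)$ is a randomly shifted Gumbel variable. The existence of a limit is left open in \cite{Xie}. It follows quickly from our lower bound, and is not used in the proofs of the theorems.

\begin{corollary}\label{cor:limit}
For the cooling BBM, $M_T-A(T)$ converges in $L^1$ as $T\to\infty$.
\end{corollary}

\subsection{Outline of the paper}
Section~\ref{sec:tree} proves both tails on a general tree and deduces Theorem~\ref{thm:bbm} and Corollary~\ref{cor:limit}. Section~\ref{sec:field} deduces Theorem~\ref{thm:field}. The test functions are constructed in Appendix~\ref{app}.

Positive constants $C,c$ may change from line to line. They depend only on $\alpha$ and $d$, unless a subscript indicates a further dependence. We set $D:=\sup_{t\ge0}|A'(t)|<\infty$.

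\section{Proof for Theorem~\ref{thm:bbm}}\label{sec:tree}

A \emph{tree} will mean a finite nonempty set $V$ with splitting times $t_{u,v}=t_{v,u}\in[0,\infty]$ such that, for each $t\ge0$, the relation $t_{u,v}\ge t$ is an equivalence relation on $V$. Let $N_t$ be its number of classes. Attach to the tree jointly Gaussian Brownian motions with $\Cov(B^u_s,B^v_t)=s\wedge t\wedge t_{u,v}$, and set
\[
Y^v_t:=\int_0^t\sigma(r)\dd B^v_r .
\]
So $Y^u$ and $Y^v$ agree until time $t_{u,v}$ and have independent increments afterwards. We drop the superscript when discussing a single path. The tree, and the weights placed on it below, may be random; the description above then applies conditionally on them. The cooling BBM up to time $T$ is the case $V=\cN_T$, with the paths continued without branching after $T$.

Put $\beta:=\alpha/2$ and define
\begin{equation}\label{eq:b}
b_\pm(t):=A(t)\pm\int_0^t\sigma(r)r^{\beta-1}\dd r,\qquad
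\cL_\pm:=\partial_t+b_\pm'(t)\,\partial_x+\tfrac12\sigma(t)^2\partial_{xx}.
\end{equation}
The operator $\cL_\pm$ is the space--time generator of $b_\pm(t)-Y_t$. The functions $b_\pm-A$ are bounded, and they vary by at most $Cs^{-\beta}$ on $[s,\infty)$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:F}
There are constants $t_*\ge2$ and $c_0>0$ with the following properties.
\begin{enumerate}
\item There is a smooth $F_+\ge0$ on $[t_*,\infty)\times[0,\infty)$ such that
\[
\cL_+F_+\le0,\qquad F_+(t,\sigma(t))\ge ce^{dt},\qquad F_+(t,x)\le C_t\,e^{-x/\sigma(t)}.
\]
\item For each $T\ge t_*$ there is a smooth $F_-$ on $[t_*,T]\times[0,\infty)$ such that $\cL_-F_-\ge0$ wherever $F_->0$, and
\begin{gather}
F_-(t,0)=0,\qquad F_-(T,x)\le0\quad\text{for }x\ge C\sigma(T),\label{eq:Fsupport}\\
F_-(t,c_0\sigma(t))\ge e^{dt-Ct^\beta},\qquad F_-(t,x)\le Ce^{dt-t^\beta}.\label{eq:Fsize}
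\end{gather}
The constants do not depend on $T$.
\end{enumerate}
\end{lemma}

\subsection{Upper tail}

\begin{proposition}\label{prop:upper}
Suppose that $\EE N_t\le2^de^{dt}$ for all $t\ge0$. Then, for all $q>0$ and $\lambda\ge0$,
\[
\PP\bigl(\exists\,v\in V,\ \exists\,t\ge0:\ Y^v_t\ge A(t)+\lambda\bigr)\le C_qe^{-q\lambda}.
\]
\end{proposition}

\begin{proof}
For one path, set $R_t:=\lambda+b_+(t)-Y_t$ and $\tau:=\inf\{t\ge0:R_t\le\sigma(t)\}$. Since $b_+-A$ is bounded, it suffices to bound the probability that $\tau^v<\infty$ for some $v$. The event $\{k\le\tau^v<k+1\}$ depends only on the class of $v$ at time $k+1$. Hence
\begin{equation}\label{eq:union}
\PP(\exists\,v:\tau^v<\infty)\le\sum_{k\ge0}\EE[N_{k+1}]\,\PP(k\le\tau<k+1)\le C\,\EE\bigl[e^{d\tau};\tau<\infty\bigr].
\end{equation}

Fix $s=s(q)\ge t_*$ with $1/\sigma(s)\ge q$. If $\tau\le s$, then $\max_{t\le s}Y_t\ge\lambda-C_q$. By Doob's inequality for $e^{qY}$, this event contributes at most $C_qe^{-q\lambda}$ to \eqref{eq:union}.

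On $\{\tau>s\}$, It\^o's formula shows that $F_+(t\wedge\tau,R_{t\wedge\tau})$, $t\ge s$, is a nonnegative local supermartingale, and $R_\tau=\sigma(\tau)$ if $\tau$ is finite. Fatou's lemma and Lemma~\ref{lem:F}(1) give
\[
c\,\EE\bigl[e^{d\tau};s<\tau<\infty\bigr]\le\EE\bigl[F_+(s,R_s);\tau>s\bigr]\le C_q\,\EE e^{-qR_s}\le C_qe^{-q\lambda}.\qedhere
\]
\end{proof}

\subsection{Lower tail}
We now need the tree to be large enough. The condition is that, for some probability measure $\pi$ on $V$ and some number $L\ge1$,
\begin{equation}\label{eq:p}
p(t):=\EE\sum_{u,v\in V}\pi(u)\pi(v)\mathbf 1_{\{t_{u,v}\ge t\}}\le L\,t^{2d}e^{-dt}.
\end{equation}

\begin{proposition}\label{prop:lower}
Let $T\ge0$ and suppose that \eqref{eq:p} holds for $1\le t\le T$. Then, for all $\lambda\ge0$,
\[
\PP\Bigl(\max_{v\in V}Y^v_T\le A(T)-\lambda\Bigr)\le CLe^{-c\lambda}.
\]
\end{proposition}

We first treat the displacement after a time $s$.

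\begin{lemma}\label{lem:increment}
Let $t_*\le s\le T$ and suppose that \eqref{eq:p} holds for $s\le t\le T$. Then
\[
\PP\Bigl(\max_{v\in V}(Y^v_T-Y^v_s)<A(T)-A(s)-Cs^{-\beta}\Bigr)\le CLe^{-ds+Cs^\beta}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: A bounded martingale for one path.} For $t\in[s,T]$, put
\[
R_t:=c_0\sigma(s)+b_-(t)-b_-(s)-(Y_t-Y_s).
\]
The process $G_t:=F_-(t,R_t)$ starts from a positive constant. Let $\tau$ be its first zero, with $\tau=\infty$ if there is none. By \eqref{eq:Fsupport}, $R_t>0$ before $\tau$. Define
\[
\zeta_t:=\frac{G_t}{G_s}\exp\Bigl\{-\int_s^t\frac{\cL_-F_-}{F_-}(r,R_r)\dd r\Bigr\}\quad\text{if }t<\tau,
\qquad \zeta_t:=0\quad\text{if }t\ge\tau .
\]
The exponential is at most $1$, so \eqref{eq:Fsize} gives
\begin{equation}\label{eq:zeta}
\zeta_s=1,\qquad 0\le\zeta_t\le Ce^{-ds+Cs^\beta}\,e^{dt-t^\beta}.
\end{equation}
Let $\tau_n$ be the first time at which $G\le G_s/n$. By It\^o's formula, $\zeta_{t\wedge\tau_n}$ is a bounded martingale. It converges to $\zeta_t$ as $n\to\infty$, because $\zeta_{\tau_n}\le1/n$ when $\tau_n$ is finite. Hence $\zeta$ is a martingale.

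If $\zeta_T>0$, then $R_T\le C\sigma(T)\le Cs^{-\beta}$ by \eqref{eq:Fsupport}. Therefore
\begin{equation}\label{eq:high}
\zeta_T>0\quad\Longrightarrow\quad Y_T-Y_s\ge A(T)-A(s)-Cs^{-\beta}.
\end{equation}

\textbf{Step 2: Second moment.} Let $\zeta^v$ be this martingale for the path $Y^v$, and set $W:=\sum_v\pi(v)\zeta^v_T$. Then $\EE W=1$. Condition on the tree and on $\pi$, take $u,v\in V$, and write $t:=t_{u,v}\wedge T$. If $t<s$, then $\zeta^u_T$ and $\zeta^v_T$ are independent and their product has mean $1$. If $t\ge s$, conditioning on the paths up to time $t$ gives
\[
\EE[\zeta^u_T\zeta^v_T]=\EE[\zeta_t^2]\le\|\zeta_t\|_\infty .
\]
For an integer $0\le k\le T-s$, the pairs with $s+k\le t<s+k+1$ have expected total weight at most $p(s+k)$. By \eqref{eq:p} and \eqref{eq:zeta},
\[
\PP(W=0)\le\EE W^2-1\le CLe^{-ds+Cs^\beta}\sum_{k\ge0}(s+k)^{2d}e^{-(s+k)^\beta}\le CLe^{-ds+Cs^\beta}.
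\]
If $W>0$, then some $\zeta_T^v$ is positive, and \eqref{eq:high} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume that $\lambda$ is large. Put $s:=T\wedge(\lambda/(4D))$. As in \cite[Section 3.3]{Xie}, let $v_*$ maximize $Y^v_T-Y^v_s$, with ties broken by a fixed order. Given the tree, $v_*$ is independent of the positions at time $s$. So $Y^{v_*}_s$ is a centered Gaussian variable of variance at most $2s\le\lambda/(2D)$, and
\[
\PP(Y^{v_*}_s\le-\lambda/2)\le e^{-D\lambda/4}.
\]
Moreover, outside an event of probability $CLe^{-c\lambda}$,
\[
Y^{v_*}_T-Y^{v_*}_s\ge A(T)-A(s)-C\ge A(T)-\lambda/2 .
\]
The first inequality is trivial if $s=T$, and follows from Lemma~\ref{lem:increment} if $s=\lambda/(4D)$. The second uses $|A(s)|\le Ds\le\lambda/4$. Combining the two estimates proves the proposition.
\end{proof}

\subsection{Application to the cooling BBM}

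\begin{proof}[Proof of Theorem~\ref{thm:bbm}]
Take $d=1$ and $V=\cN_T$. The variable $|\cN_t|$ is geometric with mean $e^t$, so Proposition~\ref{prop:upper} gives the upper tail.

The martingale $e^{-t}|\cN_t|$ converges almost surely to a standard exponential variable. We may therefore let $\pi(v)$ be the limiting proportion of the population that descends from $v$, when branching is continued forever. This depends only on the genealogy. For $t\le T$, given $|\cN_t|=k$, the $k$ classes at time $t$ have masses $E_i/(E_1+\dots+E_k)$, where the $E_i$ are independent standard exponentials. Each mass has second moment $2/(k(k+1))$. Thus
\begin{equation}\label{eq:yule}
p(t)=\EE\frac{2}{|\cN_t|+1}\le\EE\frac2{|\cN_t|}=\frac{2t}{e^t-1}\le4te^{-t},\qquad 1\le t\le T,
\end{equation}
and Proposition~\ref{prop:lower} gives the lower tail.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
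Write $Z_t:=M_t-A(t)$. Let $r$ be large, $T\ge r$, and $s:=T\wedge(r+r^{3\beta/2})$. As in the greedy construction of \cite[Section 2.2]{Xie}, keep only the descendants of the rightmost particle at time $r$. By the branching property and \eqref{eq:yule}, their tree satisfies \eqref{eq:p} for $r+1\le t\le T$, with $L=4e^r$.

Let $v_*$ maximize $Y^v_T-Y^v_s$ among these descendants. Lemma~\ref{lem:increment} involves only increments after time $s$, so
\[
Y^{v_*}_T-Y^{v_*}_s\ge A(T)-A(s)-Cr^{-\beta}
\]
outside an event of probability $C\exp\{-r^{3\beta/2}+Cr^\beta\}$; again the case $s=T$ is trivial. The increment $Y^{v_*}_s-M_r$ is a centered Gaussian variable. Its variance and $|A(s)-A(r)|$ are both at most $C\sigma(r)r^{3\beta/2}\le Cr^{-\beta/2}$. Hence $(Z_r-Z_T)_+\to0$ in probability as $r\to\infty$, uniformly in $T\ge r$.

Theorem~\ref{thm:bbm} gives uniform integrability, so $\omega(r):=\sup_{T\ge r}\EE(Z_r-Z_T)_+\to0$. Since $\EE Z_T\ge\EE Z_r-\omega(r)$, the bounded function $T\mapsto\EE Z_T$ converges. Finally, $\EE|Z_T-Z_r|\le\EE Z_T-\EE Z_r+2\omega(r)$, so $(Z_T)$ is Cauchy in $L^1$.
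\end{proof}

\section{Proof for Theorem~\ref{thm:field}}\label{sec:field}

We use Slepian's inequality \cite{Sle} in the following form. If two centered Gaussian vectors $U,U'$ on a finite index set have the same variances, and $\Cov(U_x,U_y)\ge\Cov(U'_x,U'_y)$ for all $x,y$, then $\PP(\max U>z)\le\PP(\max U'>z)$ for every $z\in\mathbb R$.

Write $X:=X_\varepsilon$, and set
\[
\Sigma(t):=\int_0^t\sigma(s)^2\dd s,\qquad S:=\tfrac12\log(1+\varepsilon^{-2}).
\]
Since $|S-T|\le1$ and $A$ is Lipschitz, we may center at $A(S)$ in place of $A(T)$. We have $I(t)=\Sigma(\frac12\log(1+t))$, so the substitution $1+t=e^{2s}$ in \eqref{eq:cov} gives
\begin{equation}\label{eq:cov2}
\Cov(X(x),X(y))=\int_0^S\sigma(s)^2\exp\bigl\{-(e^{2s}-1)|x-y|^2\bigr\}\dd s .
\end{equation}
In particular, $X(x)$ has variance $\Sigma(S)$.

\subsection{Upper tail}
Cover $[0,1]^d$ by a fixed number of half-open cubes of diameter $1/5$. By continuity and a union bound, it suffices to bound the maximum over a finite subset $V$ of one such cube $Q$, uniformly in $V$.

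For distinct $x,y\in V$, let $k$ be the largest integer such that $x$ and $y$ lie in the same one of the $2^{dk}$ dyadic subcubes of $Q$, and put $t_{x,y}:=k\log2$. This defines a tree with
\[
N_t\le2^de^{dt},\qquad |x-y|\le\tfrac15e^{-t_{x,y}}.
\]
We compare $X$ with the time average
\[
\widetilde Y^x:=\int_0^\infty\tfrac12e^{-r/2}\,Y^x_{S+r}\dd r=\int_0^\infty\widetilde\sigma(s)\dd B^x_s,
\qquad\widetilde\sigma(s):=\sigma(s)e^{-(s-S)_+/2}.
\]
If $Y^x_t<A(t)+\lambda$ for all $t$, then $\widetilde Y^x\le A(S)+2D+\lambda$. So Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:avg}
\PP\Bigl(\max_{x\in V}\widetilde Y^x>A(S)+2D+\lambda\Bigr)\le C_qe^{-q\lambda}.
\end{equation}

The function $\widetilde\sigma$ is decreasing. Since $2\alpha\le1$, it satisfies $\widetilde\sigma(t-r)^2\le(1+2r)e^r\,\widetilde\sigma(t)^2$ for $0\le r\le t$. Hence
\[
\int_0^t\widetilde\sigma(s)^2e^{2s}\dd s\le\widetilde\sigma(t)^2e^{2t}\int_0^\infty(1+2r)e^{-r}\dd r=3\,\widetilde\sigma(t)^2e^{2t}.
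\]
For distinct $x,y\in V$, take $t:=t_{x,y}+1$, so that $3|x-y|^2e^{2t}\le3e^2/25<1$. By \eqref{eq:cov2} and $1-e^{-z}\le z\wedge1$,
\begin{align*}
\tfrac12\EE\bigl[(X(x)-X(y))^2\bigr]
&\le|x-y|^2\int_0^t\widetilde\sigma(s)^2e^{2s}\dd s+\int_t^\infty\widetilde\sigma(s)^2\dd s\\
&\le\widetilde\sigma(t)^2+\int_t^\infty\widetilde\sigma(s)^2\dd s
\le\int_{t_{x,y}}^\infty\widetilde\sigma(s)^2\dd s
=\tfrac12\EE\bigl[(\widetilde Y^x-\widetilde Y^y)^2\bigr].
\end{align*}
Let $\xi$ be a centered Gaussian variable of variance $\int_S^\infty\widetilde\sigma(s)^2\dd s$, independent of $X$. The field $X+\xi$ has the same variances as $\widetilde Y$ and smaller increments, hence larger covariances. Since $\PP(\xi\ge0)=1/2$, Slepian's inequality yields
\[
\PP\Bigl(\max_VX>z\Bigr)\le2\,\PP\Bigl(\max_VX+\xi>z\Bigr)\le2\,\PP\Bigl(\max_V\widetilde Y>z\Bigr).
\]
Together with \eqref{eq:avg}, this proves the upper tail.

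\subsection{Lower tail}
Let $l_k:=2^{-k}/(k+1)$. The cube of generation $0$ is $[0,1]^d$. Inside each cube of generation $k$, keep the $2^d$ corner cubes of side $l_{k+1}$; these form generation $k+1$. Distinct children of a cube of generation $k$ are at distance at least
\[
g_k:=l_k-2l_{k+1}=\frac{2^{-k}}{(k+1)(k+2)}.
\]
The numbers $s_k:=\frac12\log(1+g_k^{-2})$ increase, and
\begin{equation}\label{eq:sk}
2^k\le e^{s_k}\le2^{k+1}(k+2)^2 .
\end{equation}
Choose $n$ with $s_n\ge S$. Let $V$ be the set of centers of the cubes of generation $n$, and let $\pi$ be uniform on $V$. For distinct $x,y\in V$, put $t_{x,y}:=s_k$, where $k$ is the last generation in which they share a cube.

For $1\le t\le S$, let $k\le n$ be the least index with $s_k\ge t$. Then $t_{x,y}\ge t$ exactly when $x$ and $y$ share a cube of generation $k$, so $p(t)=2^{-dk}$. By \eqref{eq:sk}, $k\le1+t/\log2$ and $2^{-k}\le2(k+2)^2e^{-t}\le Ct^2e^{-t}$. Thus \eqref{eq:p} holds for $1\le t\le S$ with $L=C$.

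Now take distinct $x,y\in V$ with $t_{x,y}=s_k$, so that $\rho:=|x-y|\ge g_k$. The function $I$ is increasing and concave, with $I(0)=0$. By \eqref{eq:cov}, integration by parts and Jensen's inequality,
\[
\Cov(X(x),X(y))\le\int_0^\infty\rho^2e^{-t\rho^2}I(t)\dd t\le I(\rho^{-2})\le I(g_k^{-2})=\Sigma(t_{x,y}).
\]
The covariance is also at most $\Sigma(S)$, and hence at most $\Sigma(S\wedge t_{x,y})=\Cov(Y^x_S,Y^y_S)$. Both fields have variance $\Sigma(S)$. Slepian's inequality and Proposition~\ref{prop:lower} give
\[
\PP\Bigl(\max_{[0,1]^d}X\le A(S)-\lambda\Bigr)\le\PP\Bigl(\max_{x\in V}Y^x_S\le A(S)-\lambda\Bigr)\le Ce^{-c\lambda}.
\]
This completes the proof of Theorem~\ref{thm:field}.\qed

\appendix

\section{Airy test functions}\label{app}

\subsection{A differential inequality}
The Airy function solves $\Ai''(z)=z\Ai(z)$, has a simple zero at $-a$, is positive on $(-a,\infty)$, and tends to $0$ at $+\infty$ together with its derivative \cite[Section 10.4]{AS}. Let $\varphi$ be a positive multiple of $\Ai(\cdot-a)$ with $|\varphi'|\le1$ on $[0,\infty)$. On this half-line $\varphi$ is bounded, and
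\[
\varphi''(z)=(z-a)\varphi(z),\qquad 0\le\varphi(z)\le z .
\]
The ratio $\varphi(z)/z$ extends to a positive continuous function on $[0,4+a]$. We can therefore fix $K\ge2$ such that
\begin{equation}\label{eq:K}
K\varphi(z)\ge(4+a-z)z,\qquad z\ge0 .
\end{equation}

\begin{lemma}\label{lem:h}
Let $\kappa,\mu$ be smooth positive functions of $t$ on a subinterval of $(0,\infty)$, with
\begin{equation}\label{eq:hyp}
\kappa\ge1/t,\qquad|\kappa'|\le\kappa^2,\qquad|\mu'|\le\kappa\mu,\qquad K\kappa\le\mu .
\end{equation}
Put $\ell:=\sigma/\sqrt{2\mu}$, $\delta:=\kappa/\mu$ and $h_\pm(t,x):=\ell\varphi(x/\ell)\pm\delta x$. Then, for $x\ge0$ and $z:=x/\ell$,
\begin{equation}\label{eq:h}
\pm\Bigl[\partial_th_\pm+\tfrac12\sigma^2\partial_{xx}h_\pm+\mu(a-z)h_\pm\Bigr]\le\kappa(3+a-z)x\le K\kappa\,h_\pm .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:hyp} and $|\sigma'|/\sigma\le1/(2t)$ we get $|\ell'|\le\kappa\ell$, $\delta\le1/K$ and $|\delta'|\le2\kappa\delta\le\kappa$. By the Airy equation and $\sigma^2/2=\mu\ell^2$, the left side of \eqref{eq:h} equals
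\[
\pm\ell'\bigl(\varphi(z)-z\varphi'(z)\bigr)+\delta'x+\kappa(a-z)x .
\]
Since $|\varphi(z)-z\varphi'(z)|\le2z$, the first inequality follows. The second follows from \eqref{eq:K} and $Kh_\pm\ge K\ell\varphi(z)-x$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:F}}
We treat both signs together and omit the subscript $\pm$ where possible.

\medskip\noindent\textbf{Step 1: Parameters.}
Put $m:=\eta/(a\sigma)$. By \eqref{eq:A}, $m$ is a positive multiple of $(1+2t)^{-2/3}$, and $\sqrt{2m^3}=\gamma|\sigma'|/\sigma$. Define
\[
w:=\frac{b_\pm'}{\sigma}=\gamma-\frac{am}{\gamma}\pm t^{\beta-1},\qquad\theta:=\frac w\sigma .
\]
As $\beta\le1/4$, we have $w=\gamma+O(t^{-2/3})$ and $w'=O(t^{-5/3})$ for $t\ge1$. Therefore
\begin{align}
\tfrac12w^2&=d-am\pm\gamma t^{\beta-1}+O(t^{-4/3}),\label{eq:w}\\
\sigma\theta'&=w'+w|\sigma'|/\sigma=\sqrt{2m^3}\,\bigl(1+O(t^{-2/3})\bigr).\label{eq:theta}
\end{align}
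For the two signs, choose
\begin{align*}
\kappa_+&:=\frac1t,&\mu_+&:=m-\frac1t&&(t\ge t_*),\\
\kappa_-&:=\frac1t+\frac1{T+1-t},&\mu_-&:=m+K\kappa_-&&(t_*\le t\le T).
\end{align*}
The first pair satisfies \eqref{eq:hyp} if $t_*$ is large, because $t\mu_+'/\mu_+\to-2/3$ and $t\mu_+\to\infty$. The second pair satisfies it for every $T$, because $|\kappa_-'|\le\kappa_-^2$ and $|m'|\le m/t$.

In both cases $\pm(m-\mu)\ge1/t\ge cmt^{-1/3}$. This relative gap dominates the relative error in \eqref{eq:theta}, and $\mu/\ell=\sqrt{2\mu^3}/\sigma$. We may thus fix $t_*\ge2$, independently of $T$, so that for $t\ge t_*$ we also have
\begin{equation}\label{eq:sign}
\pm(\mu/\ell-\theta')\le0,\qquad1<w\le C .
\end{equation}

\medskip\noindent\textbf{Step 2: The sign of $\cL F$.}
With $h=h_\pm$ as in Lemma~\ref{lem:h}, define
\[
F(t,x):=e^{\Lambda(t)-\theta(t)x}\,h(t,x),\qquad
\Lambda(t):=\int_{t_*}^t\bigl(\tfrac12w^2+a\mu\mp K\kappa\bigr)(r)\dd r .
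\]
Because $b_\pm'=\theta\sigma^2$, the terms containing $\partial_xh$ cancel in $\cL F$, leaving
\begin{align*}
e^{-\Lambda+\theta x}\cL F
&=\partial_th+\tfrac12\sigma^2\partial_{xx}h+\bigl(\Lambda'-\tfrac12w^2-\theta'x\bigr)h\\
&=\Bigl[\partial_th+\tfrac12\sigma^2\partial_{xx}h+\mu(a-x/\ell)h\Bigr]\mp K\kappa h+(\mu/\ell-\theta')xh .
\end{align*}
By \eqref{eq:h} and \eqref{eq:sign}, $\pm\cL_\pm F_\pm\le0$ wherever $h_\pm\ge0$. For the plus sign this is everywhere.

\medskip\noindent\textbf{Step 3: Size and support.}
By \eqref{eq:w}, $\Lambda'=d\pm\gamma t^{\beta-1}+O(\kappa)$. Moreover, in both cases,
\[
\int_{t_*}^t\kappa(r)\dd r\le\int_1^t\Bigl(\frac1r+\frac1{t+1-r}\Bigr)\dd r=2\log t .
\]
Hence, uniformly in $T$,
\begin{equation}\label{eq:Lambda}
\Lambda(t)=dt\pm(\gamma/\beta)\,t^\beta+O(\log t),\qquad\text{where }\gamma/\beta>1 .
\end{equation}

For the plus sign, $\delta x\le h_+\le2x$ and $\delta\sigma\ge c/t$. Thus $F_+(t,\sigma(t))\ge ct^{-1}e^{\Lambda(t)}\ge ce^{dt}$. Since $w>1$, we also get $F_+(t,x)\le2xe^{\Lambda-wx/\sigma}\le C_te^{-x/\sigma(t)}$. This proves part (1).

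For the minus sign, $h_-\le x$ gives
\[
F_-(t,x)\le e^{\Lambda(t)}/\theta(t)\le Ce^{dt-t^\beta}.
\]
As $\kappa_-\le2$, we have $\mu_-\le C$, and so $\ell\ge c_0\sigma$ for some constant $c_0>0$. The second inequality in \eqref{eq:h} gives $h_-\ge x/K$ for $x\le\ell$. Therefore
\[
F_-(t,c_0\sigma(t))\ge c\,\sigma(t)e^{\Lambda(t)}\ge e^{dt-Ct^\beta},
\]
which proves \eqref{eq:Fsize}. Finally, $\kappa_-(T)\ge1$ implies $\ell(T)\le\sigma(T)$ and $\delta(T)\ge c$, so that $h_-(T,x)\le\sigma(T)\sup_{z\ge0}\varphi(z)-cx$. Together with $h_-(t,0)=0$, this proves \eqref{eq:Fsupport}.\qed

\end{document}
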